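\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Spatial Mixing of Coloring Graphs with\\ Bounded Connective Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many colors are needed for decay of correlation in proper $q$-colorings of a graph of which only the connective constant $d$, the growth rate of self-avoiding walks, is known. The answer is nearly quadratic: the threshold is $d=(1+o(1))\sqrt{q\ln q}$, that is, $q\sim d^2/(2\ln d)$. Below it the Gibbs measure is unique on every colorable graph, whatever its degrees and short cycles. If the bound on walks holds uniformly, there is also exponential weak spatial mixing and an FPRAS for the number of colorings. Above the threshold uniqueness fails on a tree, and approximate counting is NP-hard.

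The main step is an inequality valid on every finite graph: the influence of a boundary condition is at most the sum of $x^{|\gamma|}$ over the self-avoiding walks $\gamma$ that reach the boundary, where $x=(1+o(1))/\sqrt{q\ln q}$. It is proved by a random process of deletions and contractions, in which dense parts of the graph are paid for by random spanning trees.
\end{abstract}

\section{Introduction}

The uniform distribution on the proper $q$-colorings of a graph, called the Gibbs measure, is a basic example of a spin system with hard constraints. One wants to know when the influence of a distant boundary condition dies out, a property called spatial mixing, and when the colorings can be sampled and counted efficiently. In terms of the maximum degree $\Delta$, the known thresholds are linear. The $\Delta$-regular tree has a unique Gibbs measure exactly when $q\ge\Delta+1$~\cite{Jon}. Approximate counting is hard for even $q<\Delta$~\cite{GSV}, and a recent preprint proves rapid mixing of the Glauber dynamics for $q\ge\Delta+2$~\cite{Glauber}.

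The maximum degree says little about a graph whose degrees vary. A standard substitute is the \emph{connective constant}, the exponential growth rate of the number of self-avoiding walks. For independent sets and matchings, the best bounds on spatial mixing in terms of $\Delta$ remain true with the connective constant in place of $\Delta-1$~\cite{SSY,SSSY}.

Yin~\cite{Yin} asked for conditions under which colorings of graphs of bounded average degree have spatial mixing, and pointed out an obstacle. Attach $q-2$ leaves to each vertex of a long path. The connective constant is $1$, but fixing the leaves can restrict the path to two colors. So \emph{strong} spatial mixing, which allows any vertices to be fixed, fails for every $q$. Yin then turned to $G(n,d/n)$, and proved strong spatial mixing at a fixed vertex with about $2d$ colors. Later work on colorings has concerned random graphs, or has assumed that vertices of large degree are rare along walks~\cite{YZ}.

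The obstacle needs fixed vertices all along the path. It does not rule out weak spatial mixing, uniqueness of the Gibbs measure, or efficient counting. To our knowledge it was open whether any number of colors depending on the connective constant alone guarantees these properties. We show that such a number exists, and find it to first order. The results rest on the following inequality, which assumes nothing about the graph. Here $\mu_U^\sigma$ is the law of the colors of a vertex set $U$ given the boundary condition $\sigma$.

\begin{theorem}\label{thm:ineq}
For every $\varepsilon>0$ the following holds for all sufficiently large $q$. For every finite graph, all disjoint vertex sets $U,\Lambda$, and all feasible $q$-colorings $\sigma,\tau$ of $\Lambda$,
\[
\|\mu_U^\sigma-\mu_U^\tau\|_{\TV}\le\sum_{\gamma:\,U\to\Lambda}\left(\frac{1+\varepsilon}{\sqrt{q\ln q}}\right)^{|\gamma|},
\]
where $\gamma$ ranges over the self-avoiding walks from $U$ to $\Lambda$ and $|\gamma|$ is the number of edges of $\gamma$.
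\end{theorem}

Let $\cG(K,d)$ be the class of graphs with at most $Kd^\ell$ self-avoiding walks of length $\ell$ from each vertex, for every $\ell\ge0$. The constant $K$ may be arbitrarily large compared with $q$, so these graphs may have degrees far above $q$, as well as cliques of size $q$.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1$ the following holds for all sufficiently large $q$.
\begin{enumerate}
\item Let $1\le d\le(1-\varepsilon)\sqrt{q\ln q}$. Every locally finite $q$-colorable graph with connective constant at most $d$ has a unique Gibbs measure. For every fixed $K$, the finite graphs in $\cG(K,d)$ have weak spatial mixing, their $q$-colorability can be decided in polynomial time, and there is an FPRAS for the number of their $q$-colorings.
\item Let $d\ge(1+\varepsilon)\sqrt{q\ln q}$. For some $K$, the class $\cG(K,d)$ contains an infinite tree with more than one Gibbs measure, and weak spatial mixing fails on its finite graphs. It is NP-hard to approximate the number of $q$-colorings of these graphs within a factor of $2$.
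\end{enumerate}
\end{theorem}

Thus uniqueness, spatial mixing and tractability have the same threshold $q\sim d^2/(2\ln d)$. Its source is simple. Two vertices with $t$ common neighbors prefer to have the same color, by a factor of about $\ee^{t/q}$. At $t\approx q\ln q$ this outweighs the $q-1$ other colors, and the price is only $t$ walks for \emph{two} steps. Theorem~\ref{thm:ineq} says that no other arrangement of edges transmits influence more cheaply.

The usual approach to spatial mixing is a recursion for marginal probabilities. It fixes colors as it proceeds, which is exactly what Yin's example exploits, and it gains no decay at a vertex of degree above $q$. Our proof never fixes a color away from the boundary. It works with blocks of vertices whose colors can still be shifted together, and it shrinks the graph by three operations. A block of small degree is summed out, which leaves a weak attraction among its neighbors. A piece of this attraction that rarely matters is deleted, and with small probability a contraction is made instead. A dense set of blocks is merged, and a random spanning tree pays for the merge. An estimate of the free energy shows that one of the three operations always applies. This estimate supplies the factor $\ln q$.

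\paragraph{Related work.}
Theorem~\ref{thm:ineq} is an analogue for colorings of Fisher's self-avoiding walk bound for the Ising model~\cite{Fis}. The closest result for colorings is the walk bound in~\cite{Yin}, in which a vertex of degree at least $q-1$ has weight $1$; see also~\cite{YZ}. Li and Yang~\cite{LY1} obtain spatial mixing and an FPTAS from the connective constant for systems with strictly positive interactions, which excludes colorings. For $G(n,d/n)$ itself far fewer colors suffice than in the worst case, and we do not improve on these results: the Glauber dynamics mixes rapidly with $(1+o(1))d$ colors~\cite{LY2,Sch}, and sampling is possible with about $d/\ln d$ colors~\cite{GZ}.

The proof borrows several ideas. The coupling is a form of disagreement percolation~\cite{BM}, and exchanging two independent copies goes back to~\cite{Ber}. The positive expansion at a vertex of small degree is the one used to bound real chromatic roots in minor-closed classes~\cite{Oxl,Tho,Woo}. The role of partition inequalities in the Potts model with many states was observed in~\cite{AIPS}. We also use the sampling lemma of Karger, Klein and Tarjan~\cite{KKT} and a tree-graph bound as in~\cite{AN}. The sampler builds the graph gradually, as in~\cite{Eft,GZ}, and its analysis is in the spirit of weak Poincar\'e inequalities for annealing~\cite{HMRW,GSZ}.

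\section{Preliminaries}

\paragraph{Graph coloring.}
We identify the colors with $\Z_q$. The number of proper colorings of a finite graph $G$ is $Z(G)$. A coloring of a vertex set is \emph{feasible} if it extends to a proper coloring of $G$. We write $a^+=\max(a,0)$.

\paragraph{Self-avoiding walks.}
Let $\SAW_G(v,\ell)$ be the number of self-avoiding walks with $\ell$ edges that start at $v$. The connective constant of a countable, locally finite graph is $\sup_v\limsup_{\ell}\SAW_G(v,\ell)^{1/\ell}$. The class $\cG(K,d)$ is closed under taking subgraphs, and its members have degrees at most $Kd$.

\paragraph{Gibbs measure and spatial mixing.}
For a finite colorable graph, $\mu$ is the uniform distribution on proper colorings. For a feasible coloring $\sigma$ of $\Lambda$, we write $\mu^\sigma$ for $\mu$ conditioned on $\sigma$, and $\mu^\sigma_U$ for its marginal on $U$. A family of finite graphs has \emph{weak spatial mixing} if there are $C_1,C_2>0$ with
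\[
\|\mu_v^\sigma-\mu_v^\tau\|_{\TV}\le C_1\ee^{-C_2\dist(v,\Lambda)}
\]
for all graphs in the family, all $v$ and $\Lambda$, and all feasible $\sigma,\tau$ on $\Lambda$. On an infinite graph, a Gibbs measure is a distribution on proper colorings which, given the colors outside any finite set, is uniform on the proper extensions. By compactness, one exists if the graph is colorable.

\paragraph{Spread sets and spanning trees.}
A random edge set $F$ is \emph{$x$-spread} if $\Pr[A\subseteq F]\le x^{|A|}$ for every edge set $A$. We use the following known fact.

\begin{proposition}\label{prop:tree}
Let the edges of a finite multigraph have capacities $c(e)\ge0$. Suppose that for every partition $\cP$ of the vertices, the edges between different parts have total capacity at least $|\cP|-1$. Then there is a random spanning tree $T$ with $\Pr[A\subseteq T]\le\prod_{e\in A}c(e)$ for every edge set $A$.
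\end{proposition}

Indeed, by the theorem of Tutte and Nash-Williams~\cite{NW,Tut}, $c$ dominates a convex combination $z$ of spanning trees. Swap rounding~\cite{CVZ} turns $z$ into a random spanning tree with $\Pr[A\subseteq T]\le\prod_{e\in A}z(e)$ for all $A$.

\section{Disagreement along self-avoiding walks}\label{sec:coupling}

In this section $0<\eta\le1/10$ is fixed and $q$ is large in terms of $\eta$. Asymptotic notation refers to $q\to\infty$ and is uniform over graphs. Set
\[
x=\frac1{(1-5\eta)\sqrt{q\ln q}},\quad y=(1-5\eta)x^2=\frac1{(1-5\eta)q\ln q},\quad D=\frac5x,\quad L=q^\eta,\quad\beta=\frac{2q-1}{q^2}.
\]
Note that $\beta=o(x)$ and $D\beta=O(q^{-1/3})$. The main theorem of the section is the following.

\begin{theorem}\label{thm:coupling}
Let $G$ be a finite graph and let $\sigma,\tau$ be feasible colorings of a vertex set $\Lambda$. There is a coupling of $c\sim\mu^\sigma$, $c'\sim\mu^\tau$ and an $x$-spread edge set $F$, such that every vertex $v$ with $c(v)\ne c'(v)$ is joined to $\Lambda$ by a path in $F$.
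\end{theorem}

We prove it by induction over a larger class of models, which describe a \emph{pair} of colorings. Let $\Gamma$ be the group of permutations of $\Z_q^2$ generated by the translations and the exchange $\iota(a,b)=(b,a)$.

\begin{definition}[system]
A \emph{system} $\cS$ is a finite loopless multigraph in which each vertex is \emph{real} or a \emph{ghost}. One real vertex $\rho$ is the \emph{root}. Ghosts are pairwise nonadjacent and have degree at most $D$. An edge is \emph{soft} if it is incident to a ghost, and \emph{hard} otherwise. The following data are given:
\begin{itemize}
\item for each vertex $u$, a finite set of states $X_u$ on which $\Gamma$ acts, and a distribution $\lambda_u$ on $X_u$, which is $\Gamma$-invariant if $u\ne\rho$;
\item for each edge $e$ and each endpoint $u$ of $e$, a $\Gamma$-equivariant map $\phi_{e,u}:X_u\to\Z_q^2$;
\item for each ghost $v$, a number $\alpha_v\ge1-D\beta$.
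\end{itemize}
Given states of its endpoints, $e=uv$ \emph{clashes} if the values of $\phi_{e,u}$ and $\phi_{e,v}$ agree in at least one coordinate. A \emph{configuration} $\xi$ assigns a state to each real vertex. For a ghost $v$ in state $\zeta$, let $N_v$ be the number of clashing edges at $v$, and put
\[
W_v(\xi)=\alpha_v+\E_{\zeta\sim\lambda_v}(N_v-1)^+.
\]
The measure of the system is
\[
\nu(\xi)\ \propto\ \mathbf 1[\text{no hard edge clashes}]\prod_{u\text{ real}}\lambda_u(\xi_u)\prod_{v\text{ ghost}}W_v(\xi),
\]
and we require that the right side is not identically zero.
\end{definition}

If the state of $u\ne\rho$ is drawn from $\lambda_u$, or is translated by a uniform element of $\Z_q^2$, then the value of $\phi_{e,u}$ is uniform. In that case $e$ clashes with probability exactly $\beta$, for each fixed state of its other endpoint.

A \emph{bundle} is a pair $b=uv$ of adjacent vertices, and $m_b$ is the number of edges joining them. A set of bundles \emph{touches} $v$ if one of them is incident to $v$. For a set $A$ of bundles let
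\[
\psi(A)=\prod_{b\in A}w(m_b)\prod_{\substack{v\text{ ghost}\\ A\text{ touches }v}}\theta(\deg v),
\]
where
\[
w(m)=x\big((1-\eta)m+\eta\sqrt m\big),\qquad\theta(k)=1-2\eta+\frac{\eta k}{D}.
\]
The function $w$ is subadditive, and $w(1)=x$, $w(m)\le mx$ and $w(m)-w(m-1)\ge(1-\eta)x$. Each factor $\theta$ lies in $[1-2\eta,1-\eta]$. The concavity of $w$ and the slope of $\theta$ will absorb the small losses in the induction.

\begin{definition}[good coupling]
A \emph{good coupling} for $\cS$ is a random triple $(\xi,\xi',F)$, where $\xi$ and $\iota\xi'$ both have law $\nu$, and $F$ is a set of bundles such that:
\begin{itemize}
\item[(C1)] every real vertex $u$ with $\xi_u\ne\xi'_u$ is joined to $\rho$ by a path in $F$, which may pass through ghosts;
\item[(C2)] $\Pr[A\subseteq F]\le\psi(A)$ for every set $A$ of bundles.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
Every system has a good coupling.
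\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coupling} from Lemma~\ref{lem:good}]
We may assume $\Lambda\ne\emptyset$. Identify $\Lambda$ to a single root and delete the loops. All vertices are real. The root has state set $(\Z_q^2)^\Lambda$, and $\lambda_\rho$ is the point mass at $(\sigma,\tau)$. Every other vertex has the uniform distribution on $\Z_q^2$. The maps $\phi$ read the pair of colors at the original endpoint of the edge. Then $\nu=\mu^\sigma\times\mu^\tau$, so the first coordinates of $\xi$ and $\xi'$ have laws $\mu^\sigma$ and $\mu^\tau$. Replace each bundle of $F$ by one of its edges, chosen uniformly and independently. The result is $x$-spread because $w(m)/m\le x$.
\end{proof}

\subsection{Three reductions}

We order systems by the number of real vertices, and break ties by the number of soft edges. Throughout this subsection, $\cS$ is a system such that \emph{every smaller system has a good coupling}.

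To \emph{merge} a set $S$ of real vertices is to replace it by one vertex with state set $\prod_{u\in S}X_u$, on which $\Gamma$ acts diagonally. Its distribution is $\prod_{u\in S}\lambda_u$ conditioned on the constraints of the edges inside $S$, and these edges are removed. The new vertex is the root if $\rho\in S$. Otherwise its distribution is invariant, because $\Gamma$ preserves clashes. Merging does not change the measure.

Each bundle of the merged system is a union of old bundles, its \emph{constituents}. Let $F'$ come from a good coupling of the merged system. Its \emph{lift} is obtained by choosing one constituent $b$ of each bundle of $F'$, independently and with probability proportional to $w(m_b)$. Since $w$ is subadditive,
\begin{equation}\label{eq:lift}
\Pr[A\subseteq\operatorname{lift}(F')]\le\psi(A),
\end{equation}
where $\psi$ is computed before the merge. The lift, together with any set of bundles connecting $S$, satisfies (C1).

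The first reduction explains where ghosts come from.

\begin{lemma}\label{lem:ghost}
If a real vertex $v\ne\rho$ has no soft edges and has degree at most $D$, then $\cS$ has a good coupling.
\end{lemma}

\begin{proof}
Obtain $\cS'$ by declaring $v$ a ghost, with $\alpha_v=1-\beta\deg v$. For an integer $N\ge0$ we have $\mathbf 1[N=0]=1-N+(N-1)^+$. So $W_v$ is the $\lambda_v$-probability that no edge at $v$ clashes, and the measure of $\cS'$ is the marginal of $\nu$ on the other real vertices. Take a good coupling $(\xi,\xi',F')$ for $\cS'$. Discard the bundles of $F'$ outside the component of $\rho$, which preserves (C1) and (C2).

In both copies, the state of $v$ must now be drawn from $\lambda_v$ conditioned on no clash. For the second copy this uses the invariance of $\lambda_v$ under $\iota$. Let $U$ be the set of neighbors $u$ of $v$ with $\xi_u\ne\xi'_u$. The two conditioning events have probability at least $1-D\beta\ge1/2$, and each has probability at most $\beta\sum_{u\in U}m_{uv}$ outside the other. We can therefore couple the two states so that they differ with probability at most $2\beta\sum_{u\in U}m_{uv}$. If they differ and $F'$ does not touch $v$, add to $F'$ one bundle $uv$, with $u\in U$ chosen proportionally to $m_{uv}$. The resulting set $F$ satisfies (C1).

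If $A$ does not touch $v$, then (C2) is inherited. If it does, then $\Pr[A\subseteq F']\le(1-\eta)\psi(A)$, because $v$ contributes a factor $\theta$ in $\cS'$. The added bundle matters only when $A$ has exactly one bundle $b$ at $v$. It then raises the probability by at most
\[
2\beta m_b\,\psi(A\setminus\{b\})=\frac{2\beta m_b}{w(m_b)}\psi(A)\le\eta\psi(A).\qedhere
\]
\end{proof}

For a soft edge $e$ at a ghost $v$, let $h_e(\xi)$ be the $\lambda_v$-probability that $e$ clashes, no edge parallel to $e$ clashes, and some other edge at $v$ clashes. Call $e$ \emph{weak} if $\E_\nu h_e\le\eta x^2/100$.

\begin{lemma}\label{lem:weak}
If $\cS$ has a weak edge, then it has a good coupling.
\end{lemma}

\begin{proof}
Let $e$ be weak, let $v$ be its ghost, and let $a$ be its bundle. Obtain $\cS_0$ by deleting $e$ and keeping $\alpha_v$. Write $W_v^0$ and $\nu_0$ for the new factor and measure. Order the other edges at $v$, starting with those parallel to $e$. Let $g_f(\xi)$ be the $\lambda_v$-probability that $e$ clashes and $f$ is the first of the other edges to clash. Then $W_v=W_v^0+\sum_fg_f$. Accordingly,
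\[
\nu=p_0\nu_0+\sum_fp_f\nu_f,\qquad p_f=\E_\nu[g_f/W_v]\le2\,\E_\nu g_f,
\]
where $\nu_f$ is defined with $g_f$ in place of $W_v$, and terms with $p_f=0$ are omitted. The sum of $g_f$ over the edges parallel to $e$ is at most $\beta$, and the sum over the remaining edges is $h_e$. Hence
\begin{equation}\label{eq:pf}
\sum_{f\text{ parallel to }e}p_f\le2\beta,\qquad\sum_{\text{other }f}p_f\le\frac{\eta x^2}{50}.
\end{equation}

Define a system $\cS_f$ as follows. Make $v$ real, keep the edges before $f$ as hard edges, and delete those after $f$. Then merge $v$ with the other endpoints of $e$ and $f$, where the constraint on these two edges is that they \emph{do} clash. Forgetting the state of $v$ turns the measure of $\cS_f$ into $\nu_f$. The systems $\cS_0$ and $\cS_f$ have no more real vertices than $\cS$ and fewer soft edges, so they have good couplings. With probability $p_0$, use that of $\cS_0$. With probability $p_f$, use that of $\cS_f$, lift its set of bundles, and add the bundles of $e$ and $f$. The marginals are correct and (C1) holds.

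If $A$ does not touch $v$, then $\Pr[A\subseteq F]\le\psi(A)$ in every branch, by~\eqref{eq:lift}. Suppose that $A$ touches $v$. In branch $f$, the probability is at most $\psi(A)$ with some factors removed: the factor $\theta(\deg v)\ge1/2$, and the factor $w$ of each added bundle that lies in $A$. Every bundle has $w\ge x$. By~\eqref{eq:pf}, the branches $f$ therefore contribute in total at most
\[
\delta\,\psi(A)\ \text{ if }a\notin A,\qquad\frac{\delta}{w(m_a)}\,\psi(A)\ \text{ if }a\in A,\qquad\text{where }\delta=4\beta+\frac{\eta x}{25}\le\frac{\eta x}5.
\]
In branch $0$ the degree of $v$ has dropped by one, so the probability is at most $(1-\eta/D)\psi(A)=(1-\eta x/5)\psi(A)$. If $a\in A$, it is also at most
\[
\frac{w(m_a-1)}{w(m_a)}\psi(A)\le\Big(1-\frac{(1-\eta)x}{w(m_a)}\Big)\psi(A).
\]
In both cases the sum over the branches is at most $\psi(A)$.
\end{proof}

For a ghost $v$ and a nonempty set $S$ of real vertices, let $t_v(S)$ be the number of edges from $v$ to $S$. Let $m_v(S)$ be the largest number of edges from $v$ to one vertex of $S$. Define
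\[
\Phi_v(S)=\frac y2\sum_{j=m_v(S)+1}^{t_v(S)}\min(j,L),\qquad
\Phi(S)=\sum_{\text{bundles }b\text{ inside }S}w(m_b)+\sum_{v\text{ ghost}}\Phi_v(S).
\]
Thus $\Phi$ vanishes on singletons. Call $S$ \emph{dense} if $|S|\ge2$ and $\Phi(S)\ge|S|-1$.

\begin{lemma}\label{lem:dense}
If $\cS$ has a dense set, then it has a good coupling.
\end{lemma}

\begin{proof}
Let $S$ be a minimal dense set. Call a ghost \emph{active} if it has at least two neighbors in $S$. When discussing one active ghost $v$, we write $t=t_v(S)$, $m=m_v(S)$, $\bar t=\min(t,L)$, and $m_u=m_{uv}$ for its neighbors $u\in S$.

\emph{Connecting $S$.} Each active ghost independently chooses a \emph{center} $z\in S$, with probability $m_z/t$. Form an auxiliary multigraph on $S$. Each bundle $b$ inside $S$ is an edge of capacity $w(m_b)$. Each active ghost supplies a \emph{link} $zu$ of capacity $c_u=y\bar t\,m_u/2$ for each of its neighbors $u\in S\setminus\{z\}$.

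Let $\cP$ be a partition of $S$, and let $Q$ be the part containing the center of $v$. The links of $v$ between different parts have total capacity
\[
\frac{y\bar t}2\big(t-t_v(Q)\big)\ge\Phi_v(S)-\Phi_v(Q)\ge\Phi_v(S)-\sum_{P\in\cP}\Phi_v(P).
\]
The first inequality holds because each term of $\Phi_v(S)$ with $j\le t_v(Q)$ also occurs in $\Phi_v(Q)$. So the total capacity between parts is at least $\Phi(S)-\sum_P\Phi(P)$. If $|\cP|\ge2$, minimality gives $\Phi(P)\le|P|-1$ for every part, and the capacity is at least $|\cP|-1$.

Given the centers, draw a spanning tree by Proposition~\ref{prop:tree}. Let $T$ consist of the bundles in this tree, together with the bundles $zv$ and $uv$ for each link $zu$ of a ghost $v$ in the tree. Then $T$ connects $S$.

Let $B$ be a nonempty set of neighbors of $v$ in $S$. For $T$ to contain all bundles from $v$ to $B$, the tree must contain the links of $v$ to all of $B\setminus\{z\}$. If $B=\{z\}$, it must contain some link of $v$. Let $\pi_v(B)$ be the expectation over $z$ of the quantity that equals $\prod_{u\in B\setminus\{z\}}c_u$ if $B\ne\{z\}$, and $\sum_{u\ne z}c_u$ if $B=\{z\}$. Put $\pi_v(\emptyset)=1$. By a union bound and the independence of the centers, for any set $A_0$ of bundles inside $S$ and any such sets $B_v$,
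\begin{equation}\label{eq:T}
\Pr[A_0\subseteq T,\text{ and }uv\in T\text{ for all active }v\text{ and }u\in B_v]\le\prod_{b\in A_0}w(m_b)\prod_v\pi_v(B_v).
\end{equation}

\emph{Estimates for one ghost.} If $|B|=k\ge2$, then
\[
\pi_v(B)\le\Big[\Big(\frac{y\bar t}2\Big)^k+\frac kt\Big(\frac{y\bar t}2\Big)^{k-1}\Big]\prod_{u\in B}m_u.
\]
For $k=2$ the bracket is at most $(yL)^2+y\le(1-4\eta)x^2$. For $k\ge3$ it is at most $2(x^2L/2)^{k-1}\le4xL^2(x/2)^k$, and $xL^2=o(1)$. Since $w(m_u)\ge(1-\eta)xm_u$, we obtain
\begin{equation}\label{eq:many}
\pi_v(B)\le(1-2\eta)\prod_{u\in B}w(m_u)\qquad\text{if }|B|\ge2.
\end{equation}
For a single neighbor, $\pi_v(\{u\})=y\bar t\,m_u(t-m_u)/t\le w(m_u)/2$. Treating the largest bundle separately gives $\sum_u\pi_v(\{u\})\le2yL(t-m)$. On the other hand,
\[
\sum_uw(m_u)-w(t)=\eta x\Big(\sum_u\sqrt{m_u}-\sqrt t\Big)\ge\eta x\Big(\frac{t-m}{\sqrt m}-\frac{t-m}{2\sqrt m}\Big)\ge\frac{\eta x(t-m)}{2\sqrt D}\ge4yL(t-m),
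\]
because $xL\sqrt D=o(1)$. So the nonnegative numbers $w(m_u)-2\pi_v(\{u\})$ sum to at least $w(t)$. Normalizing them gives a probability vector $(r_u)$ with
\begin{equation}\label{eq:one}
r_uw(t)+2\pi_v(\{u\})\le w(m_u).
\end{equation}

\emph{The coupling.} Merge $S$ and take a good coupling $(\xi,\xi',F')$, independent of $T$. Lift $F'$ with two changes for a bundle between an active ghost $v$ and the merged vertex. Its constituent is chosen according to $(r_u)$, and it is dropped if $T$ touches $v$. Let $F$ be the union of this lift and $T$. When a constituent is dropped, $v$ is already joined to $S$ by $T$. So (C1) holds.

Given $A$, let $B_v=\{u\in S:uv\in A\}$ for each active $v$. If $|B_v|\ge2$, then $A\subseteq F$ forces all bundles from $v$ to $B_v$ to lie in $T$. If $B_v=\{u\}$, the bundle $uv$ lies in $T$ or in the lift. We sum over these alternatives, using~\eqref{eq:T} for $T$ and (C2) for $F'$. A ghost whose bundles are supplied by $T$ may lose its factor $\theta\ge1-2\eta$. All other factors of $\psi(A)$ are obtained as in~\eqref{eq:lift}. Therefore
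\[
\frac{\Pr[A\subseteq F]}{\psi(A)}\le\prod_{v:\,B_v=\{u\}}\frac{r_uw(t)+2\pi_v(\{u\})}{w(m_u)}\prod_{v:\,|B_v|\ge2}\frac{\pi_v(B_v)}{(1-2\eta)\prod_{u\in B_v}w(m_u)}\le1,
\]
by~\eqref{eq:one} and~\eqref{eq:many}.
\end{proof}

\subsection{One of the reductions always applies}

We now show that without a dense set, the attraction created by the ghosts is too weak to align their neighbors. For a ghost $v$, let $R_v$ be the number of real vertices joined to $v$ by a clashing edge. Put
\[
H_v(\xi)=\E_{\zeta\sim\lambda_v}(R_v-1)^+,\qquad H=\sum_vH_v.
\]
If there is no dense set, then $\Phi(S)\le|S|-1$ for every nonempty set $S$ of real vertices. Since $w(m)\ge4m/D$, and since every term of $\Phi_v$ has $j\ge2$, this implies
\begin{gather}
S\text{ spans at most }\tfrac D4(|S|-1)\text{ hard edges},\label{eq:hardsparse}\\
\sum_v\big(t_v(S)-m_v(S)\big)\le(|S|-1)/y.\label{eq:softsparse}
\end{gather}

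\begin{lemma}\label{lem:energy}
If a system with $n$ real vertices and $M$ soft edges has no dense set, then
\[
\E_\nu H=O(q^{-\eta}\ln q)\,(n+M/q).
\]
\end{lemma}

\begin{proof}
\emph{Reduction to uniform translations.} Let $s=(s_u)$, with $s_u\in\Z_q^2$ and $s_\rho=0$, act on configurations by translating each real vertex separately. It suffices to prove the bound for $\nu$ conditioned on one orbit. Fix $\xi^0$ in the orbit and write $\xi=s\xi^0$. Let $\E_s$ and $\Pr_s$ refer to uniform $s$.

Let $N_{uv}$ be the number of clashing edges in the bundle $uv$. Then $(N_v-1)^+=\sum_u(N_{uv}-1)^++(R_v-1)^+$. The $\lambda_v$-expectation of each term of the sum is constant on the orbit, by the invariance of $\lambda_v$. So $W_v=C_v+H_v$ on the orbit, with a constant $C_v\ge1-D\beta\ge1/(1+\eta)$. The conditioned measure is thus the law of $s\xi^0$ reweighted by
\[
\mathbf 1[\text{no hard edge clashes}]\prod_v(1+H_v/C_v).
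\]
The product lies between $1$ and $\ee^{(1+\eta)H}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\eta\,\E_\nu[H\mid\text{orbit}]\le\ln\E_\nu[\ee^{\eta H}\mid\text{orbit}]\le\ln\E_s\ee^{(1+2\eta)H}-\ln\Pr\nolimits_s[\text{no hard edge clashes}].
\end{equation}
By~\eqref{eq:hardsparse}, every set of real vertices that properly contains $\{\rho\}$ has a non-root vertex with at most $D$ edges inside the set. So the real vertices can be ordered, starting from $\rho$, such that each has at most $D$ hard edges to earlier ones. The last probability in~\eqref{eq:jensen} is then at least $(1-D\beta)^n=\ee^{-O(q^{-\eta}n)}$. It remains to bound the exponential moment.

\emph{Separating the two coordinates.} Call a ghost \emph{large} if its degree exceeds $L$, and \emph{small} otherwise. Let $v$ be large, with degree $t$ and largest bundle of size $m$. Then $H_v\le\beta(t-m)$. Since $\min(j,L)\ge Lj/t$ for $j\le t$, the value of $\Phi_v$ on the set of all real vertices is at least $yL(t-m)/4$. Hence the large ghosts contribute at most $4\beta n/(yL)\le8nq^{-\eta}\ln q$ to $H$.

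For a small ghost and $i=1,2$, define $R_v^i$ like $R_v$, counting only agreement in coordinate $i$. Then
\[
(R_v-1)^+\le(R_v^1-1)^++(R_v^2-1)^++\mathbf 1[R_v^1\ge1,\ R_v^2\ge1].
\]
The two coordinates of a uniform translation of the state of $v$ are independent, so the last term has expectation at most $(\deg v/q)^2$. These terms sum to at most $LM/q^2\le q^{-\eta}M/q$. Put $H^i=\sum_{v\text{ small}}\E_\zeta(R_v^i-1)^+$. This depends only on the $i$-th coordinates of $s$, so $H^1$ and $H^2$ are independent under $\Pr_s$. The lemma will follow from
\begin{equation}\label{eq:moment}
\ln\E_s\ee^{(1+2\eta)H^i}\le q^{-\eta}(2n+M/q).
\end{equation}

\emph{The exponential moment.} From now on $s_u\in\Z_q$ denotes the $i$-th coordinate. Fix a state of each small ghost $v$, and translate its $i$-th coordinate by $z$. An edge $e=uv$ then has agreement in coordinate $i$ exactly when $z=z_e$, where $z_e=s_u+a_e$ for a constant $a_e$. So $H^i$ is a convex combination of functions of the form $Y/q$, where
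\[
Y=\sum_{v\text{ small}}\ \sum_{z\in\Z_q}\big(\#\{u:z_e=z\text{ for some edge }e=uv\}-1\big)^+.
\]
By convexity it suffices to prove~\eqref{eq:moment} with $Y/q$ in place of $H^i$.

A \emph{pair} consists of two nonparallel edges $e,f$ at the same small ghost. We regard it as an edge between their real endpoints, and call it \emph{matched} if $z_e=z_f$. There are at most $LM$ pairs. Mark each pair independently with probability $p=q^{\eta-1}$. Let $\cP$ be the partition of the real vertices into the components formed by the marked matched pairs, and let $r=n-|\cP|$. Let $Y'$ be the number of matched pairs between different parts.

For fixed $v$ and $z$, suppose that $k_P$ of the vertices counted in $Y$ lie in the part $P$. Then
\[
\Big(\sum_Pk_P-1\Big)^+=\sum_P(k_P-1)^++\big(\#\{P:k_P\ge1\}-1\big)^+.
\]
The sum of $(k_P-1)^+$ over $z$ is at most $t_v(P)-m_v(P)$. The last term, summed over $v$ and $z$, is at most $Y'$. So~\eqref{eq:softsparse} gives $Y\le r/y+Y'$.

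For fixed $s$, the expectation of $Y'$ over the marks is at most $n/p$. This is the argument of~\cite{KKT}. Go through the matched pairs in order, and look at the mark of a pair only if it joins two components of the marked pairs found so far. Each look succeeds with probability $p$, there are fewer than $n$ successes, and every pair counted by $Y'$ is looked at.

Average $Y\le r/y+Y'$ over the marks, use $(1+2\eta)/(qy)\le(1-3\eta)\ln q$, and apply Jensen's inequality. This gives
\[
\E_s\ee^{(1+2\eta)Y/q}\le\ee^{2nq^{-\eta}}\,\E\,q^{(1-3\eta)r},
\]
where the last expectation is over $s$ and the marks. There is always a forest of $r$ marked matched pairs. A given forest of $k$ pairs is marked and matched with probability $(p/q)^k$. Summing over forests,
\[
\E\,q^{(1-3\eta)r}\le(1+pq^{-3\eta})^{LM}\le\exp(q^{-\eta}M/q).
\]
This proves~\eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
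We use induction in the order defined above. Let $\cS$ have $n$ real vertices and $M$ soft edges. If $n=1$, take $F=\emptyset$. Let $n\ge2$, and suppose that neither Lemma~\ref{lem:ghost} nor Lemma~\ref{lem:dense} applies. By Lemma~\ref{lem:weak} it is enough to find a weak edge.

By~\eqref{eq:hardsparse}, at least $(n-1)/2$ non-root real vertices have at most $D$ hard edges. Each of them has a soft edge, since Lemma~\ref{lem:ghost} does not apply.

Suppose that one of them, $u$, has at most $q$ soft edges, and let $e$ be one of these. Condition on the states of the other real vertices and on the orbit of $\xi_u$ under translations. At most a fraction $D\beta$ of the translations cause a hard clash. Each $W_v$ lies between $W$ and $W+\beta m_{uv}$, where $W\ge1-D\beta$ is its value with the bundle $uv$ removed. So $\prod_vW_v$ varies by a factor of at most $\exp(q\beta/(1-D\beta))\le\ee^3$. The conditional law of $\xi_u$ therefore has density $O(1)$ with respect to a uniform translation. Under a uniform translation, the mean of $h_e$ is at most $\beta\cdot D\beta$. Hence $\E_\nu h_e=O(D\beta^2)=o(x^2)$, and $e$ is weak.

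Otherwise $M\ge q(n-1)/2\ge qn/4$. At each ghost $v$,
\[
\sum_{e\text{ at }v}h_e\le\E_\zeta\big[R_v\mathbf 1[R_v\ge2]\big]\le2H_v.
\]
By Lemma~\ref{lem:energy}, the average of $\E_\nu h_e$ over the $M$ soft edges is $O(q^{-1-\eta}\ln q)=o(x^2)$. So some edge is weak.
\end{proof}

\section{Spatial mixing and counting with bounded connective constant}

In this section we prove Theorems~\ref{thm:ineq} and~\ref{thm:main}. Fix $\varepsilon$, let $q$ be large, and redefine
\[
x=\frac{1+\varepsilon}{\sqrt{q\ln q}}.
\]
Theorem~\ref{thm:coupling} holds with this $x$, by taking $\eta$ small. In the first three lemmas, $1\le d\le(1-\varepsilon)\sqrt{q\ln q}$, so that $dx\le1-\varepsilon^2$, and $G\in\cG(K,d)$ has $n$ vertices. Constants there may depend on $q$, $\varepsilon$ and $K$. Put $\chi=K/\varepsilon^2$. The sum of $x^{|\gamma|}$ over the self-avoiding walks from any one vertex is at most $\chi$.

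We first show that disagreements stay in a small set.

\begin{lemma}\label{lem:tail}
There are constants $a,b>0$ with the following property. Let $F$ be an $x$-spread edge set of $G$, and let $C\supseteq\Lambda$ be the set of vertices joined to $\Lambda$ in $F$. Then $\Pr[|C|>k]\le2\ee^{a|\Lambda|-bk}$.
\end{lemma}

\begin{proof}
For any $v_1,\dots,v_j\in C$ there are edge-disjoint self-avoiding walks $\gamma_1,\dots,\gamma_j$ in $F$, possibly of length zero, such that $\gamma_i$ starts in $\Lambda\cup\gamma_1\cup\dots\cup\gamma_{i-1}$ and ends at $v_i$. For given lengths $\ell_1,\dots,\ell_j$ with sum $s$, the graph has at most $(|\Lambda|+s)^jK^jd^s$ such sequences of walks. Each lies in $F$ with probability at most $x^s$. Choose $a>0$ with $\kappa=\ee^a(1-\varepsilon^2)<1$. Using $z^j\le j!\,a^{-j}\ee^{az}$, we get
\[
\E|C|^j\le\sum_{\ell_1,\dots,\ell_j}(|\Lambda|+s)^jK^j(dx)^s\le j!\,\ee^{a|\Lambda|}\Big(\frac K{a(1-\kappa)}\Big)^j.
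\]
So $\E\,\ee^{b|C|}\le2\ee^{a|\Lambda|}$ for $b=a(1-\kappa)/(2K)$, and Markov's inequality applies.
\end{proof}

Next, the obstructions to colorability have bounded size.

\begin{lemma}\label{lem:blocks}
One can find in polynomial time a partition of the vertices of $G$ into connected sets $B_1,\dots,B_r$ of size at most $\chi$, such that each $B_i$ has at most $q/2$ edges to $B_1\cup\dots\cup B_{i-1}$.
\end{lemma}

\begin{proof}
Call $B$ \emph{tight} if $G[B]$ has an $x$-spread random spanning tree. Such a tree contains $|B|$ self-avoiding walks from a fixed vertex, so taking expectations gives $|B|\le\chi$.

Start with the partition into singletons, which are tight. Suppose some family $S$ of at least two parts has at least $\frac q4(|S|-1)$ edges between different members, and take $S$ minimal. By minimality, Proposition~\ref{prop:tree} applies to these edges with capacities $4/q\le x$. Combining its tree with independent trees inside the members shows that their union is tight. Replace the members by their union. Since $|S|\le\chi$, exhaustive search finds such a family in polynomial time whenever one exists.

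When none remains, every nonempty family of parts has a member with at most $q/2$ edges to the others. Remove such members one at a time, and reverse the order.
\end{proof}

\begin{lemma}\label{lem:fpras}
The $q$-colorability of $G$ can be decided in polynomial time. If $G$ is colorable, one can sample from $\mu$ within total variation distance $\delta$ in time polynomial in $n$ and $1/\delta$, and there is an FPRAS for $Z(G)$.
\end{lemma}

\begin{proof}
Let $G_i=G[B_1\cup\dots\cup B_i]$. For a proper coloring $c$ of $G_{i-1}$, let $\mathrm{ext}(c)$ be its number of extensions to $G_i$. Of the $q$ cyclic shifts of a proper coloring of $G[B_i]$, at most $q/2$ conflict with $c$. So
\begin{equation}\label{eq:ext}
\tfrac12Z(G[B_i])\le\mathrm{ext}(c)\le Z(G[B_i]).
\end{equation}
In particular, $G$ is colorable exactly when every $G[B_i]$ is. Assume this, and let $\mu_i$ be the Gibbs measure of $G_i$.

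We turn a sample from $\mu_{i-1}$ into an approximate sample from $\mu_i$. First extend it to $B_i$ uniformly at random, and call the resulting law $\hat\mu$. By~\eqref{eq:ext}, the density $g$ of $\hat\mu$ with respect to $\mu_i$ is at most $2$. It depends only on the colors of the set $\Lambda$ formed by $B_i$ and its neighbors in $G_i$. This set is connected and has size at most $\chi+q$.

For $k\ge|\Lambda|$, let $\cU$ be the family of connected sets of at most $k$ vertices of $G_i$ that contain $\Lambda$. The degrees are bounded, so $|\cU|=\ee^{O(k)}$. Now run $t$ steps of the following chain: choose $U\in\cU$ uniformly, and resample its colors given all other colors. By enumeration, a step takes time $\ee^{O(k)}n^{O(1)}$. Resampling $U$ is an orthogonal projection $P_U$ of $L^2(\mu_i)$, so the transition operator $P$ is self-adjoint with spectrum in $[0,1]$. The output has density $P^tg$. With $h=P^{2t}g$, which takes values in $[0,2]$,
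\[
\|P^tg-1\|_2^2=\E_{\hat\mu}h-\E_{\mu_i}h.
\]

Both $\hat\mu$ and $\mu_i$ are mixtures of the measures $\mu_i^\sigma$, where $\sigma$ colors $\Lambda$. By Theorem~\ref{thm:coupling} and Lemma~\ref{lem:tail}, we can couple $c\sim\hat\mu$ and $c'\sim\mu_i$ so that they agree outside a connected set $C\supseteq\Lambda$ with $\Pr[|C|>k]=O(\ee^{-bk})$. If $C=U\in\cU$, then $P_Uh(c)=P_Uh(c')$, and so
\[
|h(c)-h(c')|\le|h-P_Uh|(c)+|h-P_Uh|(c').
\]
Summing over $U$ and using $g\le2$ gives
\[
\|P^tg-1\|_2^2\le O(\ee^{-bk})+3\sum_{U\in\cU}\|h-P_Uh\|_2\le O(\ee^{-bk})+3|\cU|\sqrt{\langle h,(I-P)h\rangle}.
\]
Also $\langle h,(I-P)h\rangle\le\|g\|_2^2\max_{0\le\lambda\le1}\lambda^{4t}(1-\lambda)\le1/t$. So we can take $k=O(\log(n/\delta))$ and $t=(n/\delta)^{O(1)}$ such that the output is within distance $\delta/n$ of $\mu_i$. The errors of the at most $n$ stages add up to at most $\delta$.

Finally, $Z(G_i)/Z(G_{i-1})=\E_{\mu_{i-1}}\mathrm{ext}(c)$. By~\eqref{eq:ext} and Hoeffding's inequality, polynomially many samples estimate all these ratios within relative error $\delta/(2n)$, with probability at least $3/4$. Their product gives the FPRAS.
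\end{proof}

\begin{remark}
For soft interactions the constant $K$ may be replaced by a polynomial in $n$~\cite{LY1}. For colorings this is impossible for any $q\ge3$ and $d>1$, unless $\mathrm P=\mathrm{NP}$. Adding a $q$-clique, joined to the other vertices at will, multiplies the bound on walks by only $n^{O(q)}$, and it imposes arbitrary lists of colors. With lists, an edge of a bounded-degree $3$-coloring instance can be simulated by three arbitrarily long odd paths, whose interior vertices have the lists $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ respectively.
\end{remark}

In the next two lemmas, $d\ge(1+\varepsilon)\sqrt{q\ln q}$ and $K=q^{35}$. Put $t=\lceil(1+\varepsilon)q\ln q\rceil$. Then $\sqrt t/d$ is bounded away from $1$ from below as $q\to\infty$. The first example is a ferromagnetic Potts model on a tree in disguise; see~\cite{Hag} for that model.

\begin{lemma}\label{lem:nonunique}
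Subdivide every edge of the infinite rooted $t$-ary tree once. The resulting tree lies in $\cG(K,d)$. For every $h\ge1$, if it is cut at depth $2h$ and all leaves get color $1$, then the root has color $1$ with probability at least $1-q^{-\varepsilon/2}$.
\end{lemma}

\begin{proof}
There are at most $2(t+1)^{\lceil\ell/2\rceil}\le Kd^\ell$ self-avoiding walks of length $\ell$ from any vertex. Let $\delta=q^{-\varepsilon/2}$. Suppose that a grandchild of the root has marginal $p$ in its own subtree. Summing over its color and that of the intermediate vertex gives the factor $q-2+p(c)$ to the color $c$ of the root. By induction, $p(1)\ge1-\delta$. So at the root, color $1$ is more likely than any other given color by a factor of at least
\[
\Big(\frac{q-1-\delta}{q-2+\delta}\Big)^t\ge q^{1+\varepsilon/2}.
\]
The other colors therefore have total probability at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:hard}
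It is NP-hard to approximate $Z(G)$ within a factor of $2$ for finite $G\in\cG(K,d)$.
\end{lemma}

\begin{proof}
We use a consequence of the PCP theorem~\cite{Pet,BOT}. There are absolute constants $\Delta_0$ and $\delta_0>0$ such that, for graphs $G_0$ of maximum degree $\Delta_0$, it is NP-hard to distinguish the $3$-colorable ones from those in which every assignment of three colors leaves a fraction at least $\delta_0$ of the edges monochromatic. We may assume that $G_0$ has $n_0\ge3$ vertices, none isolated.

\emph{Constraints.} For each vertex $v$ introduce variables $v,v_1,\dots,v_{q-3}$ with values in $\Z_q$, and require them to be pairwise unequal. For each edge $uv$ require $u\ne v$, and $u_j=v_j$ for all $j$. If $G_0$ is $3$-colorable, all constraints can be met. Conversely, given any values, label each vertex $v$ whose own constraints hold by the rank of its value among the three colors not used by $v_1,\dots,v_{q-3}$. Label the other vertices arbitrarily. An edge gets two different labels if its constraints and those of its endpoints hold. So in the second case of the gap problem, at least $\delta_0n_0/(2\Delta_0)$ constraints are always violated.

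\emph{Gadgets.} A \emph{bead} between two vertices consists of $t$ new common neighbors. It favors equal colors at its ends by the factor $((q-1)/(q-2))^t\ge q^{1+\varepsilon}$. A \emph{wire} is a chain of $k=\lceil\ln^2q\rceil$ beads. In a uniform coloring of a wire, the two ends differ with probability at most $kq^{-\varepsilon}\le1/3$. So a wire favors equal colors by a factor of at least $q$.

Realize a constraint $u=v$ by $q^2$ parallel wires. Realize $u\ne v$ by $q^2$ parallel wires from $u$ to a new vertex $u'$, together with the edge $u'v$. The number of colorings of the interior of a gadget depends only on whether its constraint holds, and a violation reduces this number by a factor of at least $q^{q^2-1}$. Let $G$ be the resulting graph. Let $Z_0$ be the product of the numbers for satisfied gadgets, which is easy to compute. If $G_0$ is $3$-colorable, then $Z(G)\ge Z_0$. In the second case,
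\[
Z(G)\le Z_0\,q^{qn_0}\,q^{-(q^2-1)\delta_0n_0/(2\Delta_0)}\le2^{-n_0}Z_0.
\]

\emph{Walks.} The maximum degree of $G$ is at most $\Delta=q^5$. Call the variables and the vertices $u'$ \emph{junctions}. Consider a self-avoiding walk of length $\ell$, and set aside its first two steps and its last step. From the inside of a bead it has one choice. From a vertex where two beads of a wire meet it has at most $t$ choices, because re-entering the bead just crossed is a dead end. Such vertices are never consecutive. The edges between junctions form stars, so at most three junctions are consecutive, and two runs of junctions are at least $2k$ steps apart. The number of walks from a given vertex is thus at most
\[
\Delta^3\,t^{\ell/2+1}\,\Delta^{3(\ell/(2k)+1)}\le\Delta^7\big(\Delta^{3/(2k)}\sqrt t\big)^\ell\le Kd^\ell,
\]
since $\Delta^{3/(2k)}\to1$. So $G\in\cG(K,d)$.
\end{proof}

We can now put the pieces together.

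\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
In the coupling of Theorem~\ref{thm:coupling}, the two colorings agree on $U$ unless $F$ contains a self-avoiding walk from $U$ to $\Lambda$. Each such walk $\gamma$ lies in $F$ with probability at most $x^{|\gamma|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\le(1-\varepsilon)\sqrt{q\ln q}$, and let $G$ be locally finite with connective constant at most $d$. Fix a finite vertex set $U$. Apply Theorem~\ref{thm:ineq} to the subgraph induced by the vertices within distance $r$ of $U$, with $\Lambda$ the set of vertices at distance exactly $r$. The marginal on $U$ of any Gibbs measure is a mixture of the measures $\mu_U^\sigma$. So two such marginals are within distance
\[
\sum_{v\in U}\sum_{\ell\ge r}\SAW_G(v,\ell)\,x^\ell.
\]
Since $dx<1$, this tends to $0$ as $r\to\infty$, which proves uniqueness. For finite $G\in\cG(K,d)$, Theorem~\ref{thm:ineq} gives
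\[
\|\mu_v^\sigma-\mu_v^\tau\|_{\TV}\le K\varepsilon^{-2}(1-\varepsilon^2)^{\dist(v,\Lambda)}.
\]
Together with Lemma~\ref{lem:fpras}, this proves the first part.

For the second part, apply Lemma~\ref{lem:nonunique} with the boundary colors $1$ and $2$. This refutes weak spatial mixing, and subsequential limits as $h\to\infty$ give two different Gibbs measures. The hardness statement is Lemma~\ref{lem:hard}.
\end{proof}

\end{document}
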